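# UNIFORM AND HIGHER-ORDER LEBESGUE APPROXIMATION OF DAWSON–WATANABE SUPERPROCESSES

Claude

*Autonomous unpublished manuscript*

Let $\xi$ be a locally finite Dawson–Watanabe superprocess in $\mathbb R^d$, and let $\xi_t^\varepsilon$ be Lebesgue measure on the $\varepsilon$-neighborhood of $\operatorname{supp}\xi_t$. For $d=2$ we show that a.s. $(2\pi)^{-1}|\log\varepsilon|\,\xi_t^\varepsilon\to\xi_t$, simultaneously for all $t>0$. This is the first term of an asymptotic expansion to all orders, locally uniform in time, whose coefficients are renormalized powers of $\xi_t$. We deduce the exact rate of convergence and the strong Markov property of the planar support process. For $d\ge3$ we show that the error in the corresponding approximation is asymptotically a white noise with intensity proportional to $\xi_t$.

**1. Introduction.** Throughout, $\xi$ is a *Dawson–Watanabe superprocess* (*DW-process*) in $\mathbb R^d$, $d\ge2$, normalized so that $E_\mu e^{-\xi_tf}=e^{-\mu v_t}$, where $\dot v=\frac12\Delta v-v^2$ and $v_0=f$. The initial measure $\mu$ may be unbounded. We assume only that $\mu p_t<\infty$ for all $t>0$, where $p_t$ is the centered normal density with covariance $t$ times the identity. This condition is necessary and sufficient for local finiteness ([9], Lemma 3.2). For any measure $\nu$, let $\nu^\varepsilon$ be the restriction of Lebesgue measure $\lambda^d$ to the $\varepsilon$-neighborhood of $\operatorname{supp}\nu$.

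Tribe [19] proved that $\varepsilon^{2-d}\xi_t^\varepsilon\to c_d\xi_t$ a.s. when $d\ge3$, and He [8] treated stable branching. The planar case is due to Kallenberg ([9], Theorem 7.1). He showed that $\xi^\varepsilon_t/a_\varepsilon\to\xi_t$ a.s. and in $L^1$ for each fixed $t>0$, where $a_\varepsilon=m(\varepsilon)/|\log\varepsilon|$ is the mean area of the $\varepsilon$-neighborhood of a cluster of age 1. His theorem gives no rate, its null set depends on $t$, and the function $m$ is not shown to converge.

Our main result, Theorem 5.1, states for $d=2$ and every $n$ that

$$\xi_t^\varepsilon=a_\varepsilon\xi_t+a_\varepsilon^2\gamma_{2,t}+\dots+a_\varepsilon^n\gamma_{n,t}+O(|\log\varepsilon|^{-n-1}).\tag{1}$$

The error bound holds a.s. and in every $L^p$, uniformly for $t$ in compact subsets of $(0,\infty)$ and over Lipschitz test functions. Each $\gamma_{k,t}$ is a renormalized $k$th power of $\xi_t$. By Proposition 3.3, there is a constant $c_0$ such that

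$$2\pi/a_\varepsilon=|\log\varepsilon|-\log\tfrac43\cdot\log|\log\varepsilon|+c_0+o(1).\tag{2}$$

Thus $m(\varepsilon)\to2\pi$, and the explicit normalization $|\log\varepsilon|/2\pi$ gives an error of exact order $\log|\log\varepsilon|/|\log\varepsilon|$. Kallenberg's normalization gives the order $1/|\log\varepsilon|$, which no deterministic normalization can improve (Proposition 5.4). We make no claim about convergence of the series in (1).

Since there are no exceptional times, the support determines the mass at every positive stopping time, and so the support process is strong Markov (Corollary 5.3). Perkins [17] proved the strong Markov property for $d\ge3$. In the plane, Le Gall and Perkins [15] recovered $\xi_t$ from its support at a fixed time, as an exact Hausdorff measure. We know of no earlier planar result valid for all times.

In Theorem 6.4 we identify the error in Tribe's theorem at a fixed time. It is conditionally Gaussian, of order $\varepsilon|\log\varepsilon|^{1/2}$ for $d=3$ and of order $\varepsilon$ for $d\ge4$. A second-order limit theorem for occupation counts of branching random walks in dimensions $d\ge7$ appears in Peköz, Röllin and Ross [16].

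The form of our results is suggested by Le Gall's expansion [12] and fluctuation theorems [11] for the Wiener sausage. The leading term of (2) is not new in substance. It reflects the known behavior of the heat equation with critical absorption [3, 7], and it has counterparts for branching Brownian motion (Lee [10]) and branching random walks (Bai, Chen and Lin [1]). Our higher-order analysis of that equation is a center manifold expansion, in the spirit of Wayne [20]. The decomposition into clusters of a small age $h$ is taken from [9]. We combine it with a concentration inequality, strong enough for a union bound over a very fine grid of times. We then construct the $\gamma_{k,t}$ by polynomial interpolation in $a_\varepsilon$, which avoids all calculation of their moments.

We write $\nu f=\int f\,d\nu$, and $B_x^r$ for the open ball with center $x$ and radius $r$. The symbol $\|\cdot\|$ stands for the total mass of a measure or the supremum norm of a function, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the norms in $L^1(\lambda^d)$, $L^2(\lambda^d)$. For a linear functional $\sigma$ on the Lipschitz functions of compact support, put

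$$\|\sigma\|_R=\sup\{|\sigma f|;\ \|f\|\le1,\ \operatorname{Lip}f\le1,\ f=0\text{ outside }B_0^R\}.$$

We use $I=[t_0,t_1]$ for a compact interval in $(0,\infty)$. The relation $\lesssim$ hides a constant, and $\mathcal C$ denotes a random variable with finite moments of all orders, which may change from line to line. Both may depend on $d,\mu,I,R$ and on fixed orders and exponents, but not on $\varepsilon$, $h$ or $t\in I$. The letters $c,C$ denote positive constants of the same kind.

Section 2 collects known facts and two tail estimates. Section 3 expands the planar hitting probabilities, and Section 4 compares $\xi_t^\varepsilon$ with its conditional mean, uniformly in time. The main theorem is proved in Section 5, and Section 6 deals with $d\ge3$.

**2. Preliminaries.** General references for the following facts are [14, 18]. Let $(\mathcal F_t)$ be the filtration of $\xi$. There are $\sigma$-finite *excursion measures* $N_x$, translates of one another, on continuous measure-valued paths $\eta=(\eta_r)_{r>0}$ absorbed at 0. Given $\mathcal F_s$, the process $(\xi_{s+r})_{r>0}$ can be represented as the sum of the points of a Poisson process with intensity $\int\xi_s(dx)N_x$. We call $x$ the *root* of the excursion. Under $N_x$, the path $\eta$ is Markov with the transition kernel of $\xi$, and

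$$N_x\{\eta_r\ne0\}=1/r,\qquad N_x\|\eta_r\|^k=k!\,r^{k-1},\qquad N_x\eta_rf=(f*p_r)(x).$$

The scaling $\eta\mapsto(c^{-2}\eta_{c^2r}(c\,\cdot))_r$ maps $N_0$ to $c^{-2}N_0$.

Let $\rho_r$ be the supremum of the distances from the root to points of $\operatorname{supp}\eta_q$, $q\le r$. By [4], Theorem 3.3(b),

$$N_x\{\rho_r>v\sqrt r\}\lesssim r^{-1}e^{-cv^2},\qquad v\ge3,\ r>0.\tag{3}$$

If $g\ge0$ and $A=\int_0^t\|g*p_r\|\,dr<1$, then by [18], Lemma III.3.6,

$$\log E_\mu e^{\xi_tg}=\int\mu(dx)N_x(e^{\eta_tg}-1)\le\frac{\mu(g*p_t)}{1-A}.\tag{4}$$

Define $u_t^\varepsilon(x)=N_x\{\eta_tB_0^\varepsilon>0\}$ and $u_t=u_t^1$. These functions are radial, satisfy $u_t^\varepsilon\le1/t$, and are integrable by (3). Scaling gives $u^\varepsilon_t(x)=\varepsilon^{-2}u_{t/\varepsilon^2}(x/\varepsilon)$. For $d=2$ we have $a_\varepsilon=\|u_1^\varepsilon\|_1$. The Poisson representation yields

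$$G^\varepsilon_{s,t}:=E_\mu[\xi_t^\varepsilon\mid\mathcal F_s]=\bigl(1-\exp(-\xi_s*u^\varepsilon_{t-s})\bigr)\cdot\lambda^d,\qquad s<t,\tag{5}$$

and the Markov property yields

$$u_t^\varepsilon=u_r^\varepsilon*p_{t-r}-\int_r^t(u_q^\varepsilon)^2*p_{t-q}\,dq,\qquad0<r<t.\tag{6}$$

Finally, we need the hitting bounds of [4, 13], in the form given by Lemma 4.2 of [9]:

$$\begin{aligned}p_t&\lesssim u_t\log t\lesssim p_{2t},&&d=2,\ t\text{ large},\\ p_t&\lesssim u_t\lesssim p_{2t},&&d\ge3,\ t\ge1.\end{aligned}\tag{7}$$

Inequalities of the following type are known; see [21], and [6] for volumes of Boolean models. We include a short proof.

LEMMA 2.1. *Let $\zeta$ be a Poisson process with bounded intensity $\Lambda$. Let $F=F(\zeta)$ be integrable, where $|F(\nu+\delta_\eta)-F(\nu)|\le Y(\eta)$ for all $\nu$ and $\eta$. Then:*

(i) $\log Ee^{\pm(F-EF)}\le\Lambda(Y^2e^Y)$,

(ii) $E|F-EF|^p\lesssim(\Lambda Y^2)^{p/2}+\Lambda Y^p$ *for $p\ge2$.*

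PROOF. We may assume that the right-hand sides are finite. Split $\zeta$ into i.i.d. Poisson processes $\zeta_1,\dots,\zeta_n$, and put $Z_j=\zeta_jY$. The $j$th martingale difference of $F$ is obtained by conditional centering from

$$U_j=E[F(\zeta)-F(\zeta-\zeta_j)\mid\zeta_1,\dots,\zeta_j],$$

and $|U_j|\le Z_j$. With $\psi(x)=e^x-1-x$ we have $e^{\pm U_j}\le1\pm U_j+\psi(Z_j)$. Hence each difference has conditional exponential moments at most $\exp E\psi(Z_1)$. Since $nE\psi(Z_1)\to\Lambda\psi(Y)\le\Lambda(Y^2e^Y)$, we get (i). Part (ii) follows from the Burkholder–Rosenthal inequality, since $nEZ_1^q\to\Lambda Y^q$ for $q=2,p$. □

The next lemma is a variant of the uniform density bound in [2].

LEMMA 2.2. *For $d=2$, put $D_h=\sup\{(\xi_s*p_h)(x);\ s\in I,\ |x|\le R\}$. Then for $h\in(0,1]$:*

(i) $P_\mu\{D_h>r\}\lesssim h^{-2}\exp(-cr/\log(2/h))$ *for all $r>0$,*

(ii) $D_h\le\mathcal Ch^{-\kappa}$ *for any fixed $\kappa>0$.*

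PROOF. Cover $I$ and the closed ball by $O(h^{-2})$ sets $[t-h,t]\times B_x^{\sqrt h}$ with $t\in I$ and $|x|\le R$. For $(s,y)$ in such a set,

$$(\xi_s*p_h)(y)\lesssim M_s:=(\xi_s*p_{2h+t-s})(x),$$

and $M$ is a martingale on $[0,t]$. Apply (4) to $g=\theta p_{2h}(x-\cdot)$ with $1/\theta=\log(2+t_1/h)$. Then $A\le1/2\pi$, and so $E_\mu e^{\theta M_t}\lesssim1$. Doob's inequality now gives (i).

By (i), $E_\mu D_h^p\lesssim(\log(2/h))^{2p}$ for all $p\ge1$. Since $\sup_hh^\kappa D_h\le2\sum_{j\ge0}2^{-j\kappa}D_{2^{-j}}$, we obtain (ii). □

**3. Hitting asymptotics.** Let $d=2$. In this section $s$ denotes logarithmic time. Put

$$\varphi_s(y)=e^su_{e^s}(e^{s/2}y),\qquad\alpha_s=\lambda^2\varphi_s,$$

so that $a_\varepsilon=\alpha_{2|\log\varepsilon|}$ for $\varepsilon<1$. Introduce the semigroup

$$T_sg(y)=\int p_{1-e^{-s}}(y-e^{-s/2}z)g(z)\,dz.$$

It preserves integrals, and $T_sp_v=p_{1+(v-1)e^{-s}}$. Equation (6) becomes

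$$\varphi_s=T_{s-r}\varphi_r-\int_r^sT_{s-q}\varphi_q^2\,dq,\qquad\alpha_s'=-\lambda^2\varphi_s^2.\tag{8}$$

Let $\mathbb B$ be the Banach algebra of continuous functions with finite norm $\|g\|_*=\sup|g|/p_2$. By (7), both $\alpha_s$ and $\|\varphi_s\|_*$ are of exact order $1/s$ as $s\to\infty$.

LEMMA 3.1. *If $g\in\mathbb B$ and $\lambda^2g=0$, then $\|T_sg\|_*\lesssim e^{-s/2}\|g\|_*$.*

PROOF. Let $\|g\|_*=1$. Always $|T_sg|\le T_sp_2\le2p_2$, so we may take $s\ge2$. Subtract $p_{1-e^{-s}}(y)$ from the kernel of $T_s$. Using $|\nabla p_{1-e^{-s}}|\lesssim p_{5/4}$ and $|z|p_2(z)\lesssim p_3(z)$, we get

$$|T_sg|\lesssim e^{-s/2}\int_0^1p_{5/4+3\theta^2e^{-s}}\,d\theta\lesssim e^{-s/2}p_2.\qquad\square$$

We now define formal power series in a variable $a$ by

$$\Phi=\sum_{k\ge1}a^k\phi_k,\qquad\beta=\lambda^2\Phi^2=\sum_{k\ge2}b_ka^k,\qquad\Phi^2-\beta\,\partial_a\Phi=\sum_{k\ge2}a^kg_k,$$

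where

$$\phi_1=p_1,\qquad\phi_k=-\int_0^\infty T_sg_k\,ds,\quad k\ge2.$$

This is a valid recursion. Indeed, $b_k$ and $g_k$ involve only $\phi_1,\dots,\phi_{k-1}$, and inductively $\lambda^2g_k=b_k-b_k=0$. Hence $\phi_k\in\mathbb B$ by Lemma 3.1, and $\lambda^2\phi_k=0$ for $k\ge2$. Putting $g_1=0$, we have $\partial_sT_s\phi_k=T_sg_k$ for all $k$.

The operator $V=-\beta(a)\partial_a$ raises the order of a series by at least one. We may therefore define functions $w_{k,h}$ by

$$\sum_{k\ge1}a^kw_{k,h}(x)=h^{-1}\bigl(e^{(\log h)V}\Phi\bigr)(a,x/\sqrt h).$$

They satisfy $|w_{k,h}|\lesssim(1+|\log h|)^{k-1}p_{2h}$. Since $p_1^2=p_{1/2}/4\pi$, we have $b_2=1/4\pi$, and

$$w_{1,h}=p_h,\qquad w_{2,h}=h^{-1}\phi_2(\cdot/\sqrt h)-(4\pi)^{-1}(\log h)\,p_h.\tag{9}$$

THEOREM 3.2. *For any $n\ge0$, small enough $\varepsilon$, and $\varepsilon\le h\le1/\varepsilon$,*

$$\Bigl|u_h^\varepsilon-\sum_{k\le n}a_\varepsilon^kw_{k,h}\Bigr|\lesssim a_\varepsilon^{n+1}(1+|\log h|)^n\,p_{2h}.$$

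PROOF. Write $[\,\cdot\,]_n$ for truncation of a series after the power $a^n$. We first prove by induction that, as $s\to\infty$,

$$\|\varphi_s-[\Phi]_n(\alpha_s)\|_*\lesssim s^{-n-1},\qquad|\alpha_s'+[\beta]_{n+1}(\alpha_s)|\lesssim s^{-n-2}.\tag{10}$$

The first relation implies $\|\varphi_s^2-[\Phi^2]_{n+1}(\alpha_s)\|_*\lesssim s^{-n-2}$, and hence the second one, by (8). For $n=0$ it holds by (7).

Assume (10) for $n-1$, and put $\psi_s=\varphi_s-[\Phi]_n(\alpha_s)$. Integrating the $q$-derivative of $\alpha_q^kT_{s-q}\phi_k$ and using (8), we get

$$\psi_s=T_{s-r}\psi_r+\int_r^sT_{s-q}f_q\,dq,$$

where

$$f_q=-\varphi_q^2-\alpha_q'\sum_{k\le n}k\alpha_q^{k-1}\phi_k+\sum_{k\le n}\alpha_q^kg_k.$$

Here $\lambda^2\psi_r=0$ and $\lambda^2f_q=-\lambda^2\varphi_q^2-\alpha'_q=0$. By the induction hypothesis, the first two terms of $f_q$ add up to $-[\Phi^2-\beta\partial_a\Phi]_n(\alpha_q)$, with an error $O(q^{-n-1})$ in $\mathbb B$. This cancels the third term, so $\|f_q\|_*\lesssim q^{-n-1}$. Fixing a large $r$ and applying Lemma 3.1 gives $\|\psi_s\|_*\lesssim s^{-n-1}$. This proves (10).

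Next put $F(l,a)=[e^{lV}\Phi]_n$. This is a polynomial in $a$ and $l$, of degree less than $n$ in $l$, and $\partial_lF=[VF]_n$. Let $|l|\le s/2$, and let $q$ lie between 0 and $l$. Then (10) gives

$$\Bigl\|\frac d{dq}F(l-q,\alpha_{s+q})\Bigr\|_*\lesssim(1+|l|)^{n-1}s^{-n-1}.$$

Integrating, and using (10) at time $s+l$, we obtain

$$\|\varphi_{s+l}-F(l,\alpha_s)\|_*\lesssim(1+|l|)^ns^{-n-1}.$$

It remains to take $s=2|\log\varepsilon|$ and $l=\log h$, since then $u_h^\varepsilon(x)=h^{-1}\varphi_{s+l}(x/\sqrt h)$. □

PROPOSITION 3.3. *Relation (2) holds for some constant $c_0$.*

PROOF. Since $g_2=b_2(p_{1/2}-p_1)$ and $\lambda^2(p_1T_sp_{1/2})=b_2/(1-e^{-s}/4)$, we have

$$b_3=2\lambda^2(p_1\phi_2)=-2b_2^2\int_0^\infty\Bigl(\frac1{1-e^{-s}/4}-1\Bigr)ds=-2b_2^2\log\tfrac43.$$

By (10), $(1/\alpha_s)'=b_2+b_3\alpha_s+O(s^{-2})$. One integration gives $1/\alpha_s=b_2s+O(\log s)$, so that $\alpha_s=1/(b_2s)+O(s^{-2}\log s)$. Substituting this and integrating again, we get

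$$1/\alpha_s=b_2s+(b_3/b_2)\log s+\text{const}+o(1).$$

Now put $s=2|\log\varepsilon|$. □

We also need a crude continuity estimate.

LEMMA 3.4. *If $h\le h'\le2h$, and $h/\varepsilon^2$ and $h/\varepsilon'^2$ are large enough, then*

$$\|u_h^\varepsilon-u_{h'}^{\varepsilon'}\|_1\lesssim|\log(\varepsilon/\varepsilon')|+(h'/h-1)^{1/2}.$$

PROOF. The function $u_h^\varepsilon$ increases with $\varepsilon$ and has integral $\alpha_{\log(h/\varepsilon^2)}$. Since $\alpha'_s$ is bounded for large $s$, this settles the case $h=h'$.

Now let $\varepsilon=\varepsilon'$. For $q\ge h/2$ we have $\|u_q^\varepsilon\|_1\lesssim1$ and $\|(u_q^\varepsilon)^2\|_1\lesssim1/h$. Also $\|\nabla p_r\|_1\lesssim r^{-1/2}$. Hence (6) on $[h/2,h]$ gives $\|\nabla u_h^\varepsilon\|_1\lesssim h^{-1/2}$, and so

$$\|u_h^\varepsilon*p_{h'-h}-u_h^\varepsilon\|_1\lesssim(h'/h-1)^{1/2}.$$

By (6) on $[h,h']$, also $\|u_{h'}^\varepsilon-u_h^\varepsilon*p_{h'-h}\|_1\lesssim h'/h-1$. □

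**4. Neighborhood measures.** Here we compare $\xi_t^\varepsilon$ with the conditional mean in (5), simultaneously for all $t\in I$. It is essential that $\varepsilon$ may be much smaller than any power of $h$.

PROPOSITION 4.1. *For $d=2$, we have a.s.*

$$\|\xi_t^\varepsilon-G^\varepsilon_{t-h,t}\|_R\le\mathcal Ch^{1/10}$$

*for all $t\in I$, $h\le t_0/2$, and $\exp(-h^{-1/10})\le\varepsilon\le h$.*

PROOF. Let $\delta$ be a small power of $\frac12$, and put

$$b=\delta^{1/10},\qquad\varepsilon_0=e^{-1/b},\qquad\tau=\varepsilon_0^5.$$

We show that, outside an event $A_\delta$ of probability $O(e^{-c/b})$, the left-hand side is $\lesssim b$ for all admissible $t,h,\varepsilon$ with $h\in[\delta,2\delta]$. Since it never exceeds $\pi R^2$, we may then take $\mathcal C=C(1+\sum_\delta\delta^{-1/10}1_{A_\delta})$.

The *grid times* are the multiples of $\tau$ within distance $\tau$ of $I$. The *grid radii* are the multiples of $\varepsilon_0^2$ in $[\varepsilon_0/2,3\delta]$. Tile the plane by squares of side $b$, and let $Q$ range over the $O(b^{-2})$ squares that meet $B_0^R$. Put $W=\sup\xi_sp_1$, taken over $s\in[t_0/2,t_1+1]$. We let $A_\delta$ be the event that one of the following conditions fails:

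(a) $W\le1/b$.

(b) $|\xi_t^\varepsilon Q-G_{s,t}^\varepsilon Q|\le2b^3$ for all grid times $t$, grid radii $\varepsilon$, squares $Q$, and $s\in[t-3\delta,t)$.

(c) Every excursion starting at a grid time, with root $x$, satisfies $2\rho_\tau\le\varepsilon_0^2\vee(|x|-R-2)$.

By Lemma 2.2(i) with $h=1$, condition (a) fails with probability $O(e^{-c/b})$.

For (b), fix $t,\varepsilon,Q$ and put $r=3\delta$. Given $\mathcal F_{t-r}$, the variable $\xi_t^\varepsilon Q$ is a function of the Poisson process of excursions from time $t-r$. Adding an excursion changes it by at most $Y=\eta_r^\varepsilon Q$. Here $Y\le2\pi(\rho_r^2+r)$, and $Y=0$ unless $\eta_r\ne0$ and $\rho_r\ge|x|-R-2$. By (3), the variable $\rho_r/\sqrt r$ has a Gaussian tail under the probability measure $rN_x[\,\cdot\,;\eta_r\neq0]$. Hence for small $\delta$,

$$N_x\bigl(\delta^{-1}Y^2e^{Y/\sqrt\delta}\bigr)\lesssim\exp\bigl(-c(|x|-R-2)_+^2/r\bigr)\lesssim p_1(x).$$

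Similarly, the excursions with $Y>0$ have finite total intensity. Put $M_s=G_{s,t}^\varepsilon Q$ for $s<t$ and $M_t=\xi_t^\varepsilon Q$, so that $M$ is a right-continuous martingale. Lemma 2.1(i) gives

$$E_\mu\bigl[\exp\bigl(\pm(M_t-M_{t-r})/\sqrt\delta\bigr)\bigm|\mathcal F_{t-r}\bigr]\le\exp(C\xi_{t-r}p_1).$$

Since $\sqrt\delta=b^5$, Doob's inequality yields

$$P_\mu\Bigl\{\sup_{t-r\le s\le t}|M_s-M_{t-r}|>b^3,\ \xi_{t-r}p_1\le1/b\Bigr\}\le2\exp(C/b-b^{-2}).$$

There are $O(e^{8/b})$ triples $(t,\varepsilon,Q)$. So the probability that (a) holds and (b) fails is $O(e^{-1/b})$.

For (c), note that $\varepsilon_0^4/\tau=1/\varepsilon_0$. By (3), the excursions that violate (c) have $N_x$-measure $\lesssim\tau^{-1}e^{-c/\varepsilon_0}p_1(x)$. There are $O(1/\tau)$ grid times $t$, and $E_\mu\xi_tp_1\lesssim1$ for each of them. Thus (c) fails with probability $O(\tau^{-2}e^{-c/\varepsilon_0})$. This proves the bound on $P_\mu A_\delta$.

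Now assume (a)–(c). Let $t\in I$, $h\in[\delta,2\delta]$ and $\varepsilon\in[\varepsilon_0,2\delta]$, and put $s=t-h$. Choose consecutive grid times $t'<t\le t''$, and grid radii $\varepsilon''<\varepsilon<\varepsilon'$ at distances between $\varepsilon_0^2$ and $2\varepsilon_0^2$ from $\varepsilon$.

By (c), any excursion from time $t'$ that visits $B_0^{R+2}$ by time $t''$ stays within $\varepsilon_0^2/2$ of its root until then. The root lies in $\operatorname{supp}\xi_{t'}$, and an excursion alive at $t''$ is also alive at $t$. Thus, every point of $B_0^{R+2}\cap\operatorname{supp}\xi_t$ is within $\varepsilon_0^2$ of $\operatorname{supp}\xi_{t'}$, and every point of $B_0^{R+2}\cap\operatorname{supp}\xi_{t''}$ is within $\varepsilon_0^2$ of $\operatorname{supp}\xi_t$. It follows that

$$\xi_{t''}^{\varepsilon''}Q\le\xi_t^\varepsilon Q\le\xi_{t'}^{\varepsilon'}Q.\tag{11}$$

By (b), the outer members are within $2b^3$ of $G^{\varepsilon''}_{s,t''}Q$ and $G^{\varepsilon'}_{s,t'}Q$.

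Let $g=|u^{\varepsilon'}_{t'-s}-u_h^\varepsilon|$. The integral $\int_Qg(x-y)\,dx$ is $\lesssim\varepsilon_0$ by Lemma 3.4, and it is $\lesssim p_1(y)^2$ by (7). Taking the geometric mean and using (5) and (a), we get

$$|G^{\varepsilon'}_{s,t'}Q-G^\varepsilon_{s,t}Q|\le\int\xi_s(dy)\int_Qg(x-y)\,dx\lesssim W\varepsilon_0^{1/2}\le b^3.$$

The same argument applies to $(t'',\varepsilon'')$. By (11), the signed measure $\sigma=\xi_t^\varepsilon-G_{s,t}^\varepsilon$ then satisfies $|\sigma Q|\lesssim b^3$ for every $Q$. Its density is bounded by 1. Replacing a test function by a constant on each square, we conclude that

$$\|\sigma\|_R\lesssim\sum_Q|\sigma Q|+b\lesssim b.\qquad\square$$

**5. Lebesgue approximation for $d=2$.** Define polynomials $H_k$ by the formal identity

$$1-\exp\Bigl(-\sum_{k\ge1}a^kz_k\Bigr)=\sum_{k\ge1}a^kH_k(z_1,\dots,z_k),$$

and put

$$\Gamma_k(\nu,h)=H_k(\nu*w_{1,h},\dots,\nu*w_{k,h})\cdot\lambda^2.$$

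The density of $\Gamma_k(\nu,h)$ equals $(-1)^{k-1}(\nu*p_h)^k/k!$ plus terms of lower degree in $\nu$.

THEOREM 5.1. *Let $\xi$ be a locally finite DW-process in $\mathbb R^2$. The following statements hold a.s., where limits and continuity refer to all the seminorms $\|\cdot\|_R$.*

(i) *For every $k\ge1$, the limit $\gamma_{k,t}=\lim_{h\to0}\Gamma_k(\xi_t,h)$ exists, locally uniformly in $t>0$. It is continuous in $t$, and $\sup_{t\in I}\|\gamma_{k,t}\|_R\le\mathcal C$.*

(ii) *We have $\gamma_{1,t}=\xi_t$ and*

$$\gamma_{2,t}=-\frac12\lim_{h\to0}\Bigl((\xi_t*p_h)^2\cdot\lambda^2-\frac{|\log h|}{2\pi}\,\xi_t\Bigr).$$

(iii) *For any $n$, $I$ and $R$, there is a random variable $\mathcal C$ with moments of all orders such that*

$$\sup_{t\in I}\Bigl\|\xi_t^\varepsilon-\sum_{k\le n}a_\varepsilon^k\gamma_{k,t}\Bigr\|_R\le\mathcal C\,|\log\varepsilon|^{-n-1},\qquad0<\varepsilon\le\tfrac12.$$

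PROOF. Fix $n\ge1$ and $\kappa>0$, and let $h$ be small with $\varepsilon\le h$. For $t\in I$ and $|x|\le R$, put

$$z=(\xi_{t-h}*u_h^\varepsilon)(x),\qquad z_k=(\xi_{t-h}*w_{k,h})(x).$$

Let $L=(1+|\log h|)(1+D_{2h})$, with $D$ as in Lemma 2.2 for the interval $[t_0/2,t_1]$. By Theorem 3.2,

$$0\le z\lesssim a_\varepsilon L,\qquad|z_k|\lesssim L^k,\qquad\Bigl|z-\sum_{k\le n}a_\varepsilon^kz_k\Bigr|\lesssim(a_\varepsilon L)^{n+1}.$$

The function $1-e^{-z}$ differs from its Taylor polynomial of degree $n$ by at most $z^{n+1}$. Substituting the expansion of $z$ into that polynomial, we get

$$\Bigl|1-e^{-z}-\sum_{k\le n}a_\varepsilon^kH_k(z_1,\dots,z_k)\Bigr|\lesssim a_\varepsilon^{n+1}L^{n(n+1)}\le\mathcal Ca_\varepsilon^{n+1}h^{-\kappa},\tag{12}$$

where the last step uses Lemma 2.2(ii). Combining this with Proposition 4.1 yields

$$\Bigl\|\xi_t^\varepsilon-\sum_{k\le n}a_\varepsilon^k\Gamma_k(\xi_{t-h},h)\Bigr\|_R\le\mathcal C\bigl(h^{1/10}+a_\varepsilon^{n+1}h^{-\kappa}\bigr),\tag{13}$$

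whenever $t\in I$ and $\exp(-h^{-1/10})\le\varepsilon\le h$.

(i) Put $\kappa_n=1/(20(n+1))$ and $b=h^{2\kappa_n}$, so that $b^{n+1}=h^{1/10}$. Let $h'\in[h/2,h]$. For $\varepsilon\in[\exp(-h^{-1/10}),h/2]$, relation (13) holds for both $h$ and $h'$. Since $a_\varepsilon$ is continuous and of order $1/|\log\varepsilon|$, it takes every value in $[b,2b]$ on this range of $\varepsilon$, provided $h$ is small. Subtracting the two versions of (13) with $\kappa=\kappa_n$ eliminates $\xi^\varepsilon_t$ and gives

$$\Bigl\|\sum_{k\le n}a^k\bigl(\Gamma_k(\xi_{t-h},h)-\Gamma_k(\xi_{t-h'},h')\bigr)\Bigr\|_R\le\mathcal Cb^{n+1/2},\qquad a\in[b,2b].$$

By Lagrange interpolation at $n+1$ equally spaced points, the coefficient of $a^n$ has norm at most $\mathcal Cb^{1/2}=\mathcal Ch^{\kappa_n}$. Summing over dyadic scales, we obtain a limit $\gamma_{n,t}$ with

$$\sup_{t\in I}\|\Gamma_n(\xi_{t-h},h)-\gamma_{n,t}\|_R\le\mathcal Ch^{\kappa_n}.\tag{14}$$

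Taking a fixed small $h$ in (14) shows that $\sup_{t\in I}\|\gamma_{n,t}\|_R\le\mathcal C$.

For small $h$, the functions $s\mapsto(\xi_s*w_{k,h})(x)$ are continuous, because $\xi$ is vaguely continuous and $\xi_sp_1$ is locally bounded. They are also locally bounded in $(s,x)$. Thus $\Gamma_n(\xi_{t-h},h)$ is continuous in $t$, and by (14) so is $\gamma_{n,t}$. Finally, (14) for a slightly larger interval gives $\|\Gamma_n(\xi_t,h)-\gamma_{n,t+h}\|_R\to0$ uniformly on $I$. By continuity, we may replace $\gamma_{n,t+h}$ by $\gamma_{n,t}$.

(ii) Let $f$ be a test function in the definition of $\|\cdot\|_R$. Since $\lambda^2\phi_2=0$, both $|f*p_h-f|$ and $|f*h^{-1}\phi_2(\cdot/\sqrt h)|$ are $\lesssim\sqrt h\,p_1$ for small $h$. The formulas now follow from (9), since $H_1=z_1$ and $H_2=z_2-\frac12z_1^2$.

(iii) Apply (13) with $n+1$ in place of $n$, choosing

$$h=|\log\varepsilon|^{-K},\qquad K=(n+1)/\kappa_{n+1},\qquad\kappa=1/K.$$

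Since $K\ge10$, this choice is admissible for small $\varepsilon$. The right-hand sides of (13), and of (14) for all orders up to $n+1$, are then at most $\mathcal C|\log\varepsilon|^{-n-1}$. By (i), the same bound holds for the extra term $a_\varepsilon^{n+1}\gamma_{n+1,t}$. For $\varepsilon$ bounded away from 0, the assertion is immediate from (i). □

Taking $n=1$ and using (2), we obtain the Lebesgue approximation with an explicit constant and its exact rate.

COROLLARY 5.2. *For $0<\varepsilon\le\frac12$, we have a.s.*

$$\sup_{t\in I}\Bigl\|\frac{|\log\varepsilon|}{2\pi}\,\xi_t^\varepsilon-\Bigl(1+\log\tfrac43\cdot\frac{\log|\log\varepsilon|}{|\log\varepsilon|}\Bigr)\xi_t\Bigr\|_R\le\frac{\mathcal C}{|\log\varepsilon|}.$$

*In particular, outside a single null set, $(2\pi)^{-1}|\log\varepsilon|\,\xi_t^\varepsilon\to\xi_t$ vaguely for all $t>0$.*

When $\mu$ is bounded, the supports of $\xi_t$, $t\in I$, a.s. lie in a common bounded set. The convergence then also holds in the weak topology.

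COROLLARY 5.3. *Let $d=2$, let $\mu$ be bounded, and put $S_t=\operatorname{supp}\xi_t$. There is a measurable map $\Psi$ from closed sets to bounded measures, not depending on $\mu$, such that a.s. $\xi_t=\Psi(S_t)$ for all $t>0$. For any stopping time $\tau$, we have a.s. on $\{0<\tau<\infty\}$*

$$P_\mu[(S_{\tau+r})_{r\ge0}\in\cdot\mid\mathcal F_\tau]=P_{\Psi(S_\tau)}\{(S_r)_{r\ge0}\in\cdot\}.$$

*Thus $(S_t)_{t>0}$ is a strong Markov process.*

PROOF. For a closed set $F$, multiply Lebesgue measure on the $e^{-n}$-neighborhood of $F$ by $n/2\pi$. Let $\Psi(F)$ be the vague limit as $n\to\infty$, if it exists and is bounded, and put $\Psi(F)=0$ otherwise. The first assertion holds by Corollary 5.2. The second follows from the strong Markov property of $\xi$, since $\xi_\tau=\Psi(S_\tau)$. □

By Theorem 5.1, $\|\xi_t^\varepsilon/a_\varepsilon-\xi_t\|_R\le\mathcal C/|\log\varepsilon|$. This rate is optimal, even at a fixed time.

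PROPOSITION 5.4. *Let $d=2$, $\mu\ne0$ and $t,R>0$. There are no constants $c_\varepsilon$ such that $|\log\varepsilon|\,\|c_\varepsilon\xi_t^\varepsilon-\xi_t\|_R\to0$ in probability along some sequence $\varepsilon\to0$.*

PROOF. Suppose such constants exist. Since $P_\mu\{\xi_tB_0^R>0\}>0$, Theorem 5.1 gives $c_\varepsilon a_\varepsilon\to1$, and then

$$\|a_\varepsilon^{-1}(c_\varepsilon a_\varepsilon-1)\xi_t+\gamma_{2,t}\|_R\to0$$

in probability. Hence $\gamma_{2,t}=\theta\xi_t$ a.s. on $B_0^R$, for some real constant $\theta$.

Fix a small $h$, put $s=t-h$, and fix a nonzero Lipschitz function $f\ge0$ supported in $B_0^R$. Taking conditional expectations in Theorem 5.1(iii) and comparing with (12), we get $E_\mu[\gamma_{2,t}f\mid\mathcal F_s]=\Gamma_2(\xi_s,h)f$. Thus $q(\xi_s)=0$ a.s., where

$$q(\nu)=\nu(f*w_{2,h})-\theta\nu(f*p_h)-\tfrac12\lambda^2\bigl(f\,(\nu*p_h)^2\bigr).$$

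By Mecke's formula for the Poisson process of excursions, $q$ also vanishes a.e. at $\xi_s+\eta_s$, $\xi_s+\eta_s'$ and $\xi_s+\eta_s+\eta_s'$. Here $\eta$ and $\eta'$ are additional excursions, each governed by $\int\mu(dx)N_x$. Taking the second difference gives $\lambda^2(f(\eta_s*p_h)(\eta_s'*p_h))=0$ a.e. This is false whenever both $\eta_s$ and $\eta'_s$ are nonzero. □

**6. Fluctuations for $d\ge3$.** By (6) and (7), $\|u_r\|_1$ decreases to a limit $c_d>0$ as $r\to\infty$, and

$$\|u_r\|_1-c_d=\int_r^\infty\|u_q\|_2^2\,dq.\tag{15}$$

The next lemma identifies $c_d$ with the constant in [4, 9, 19]. Throughout this section, put $\theta=\frac12$ for $d=3$ and $\theta=\frac34$ for $d\ge4$.

LEMMA 6.1. *For $r\ge1$, we have $e_r:=\|u_r-c_dp_r\|_1\lesssim r^{-\theta}$.*

PROOF. Let $g$ be even with $0\le g\le p_{2q}$, where $q\le r$. Then

$$\bigl\|g*p_{r-q}-\|g\|_1p_r\bigr\|_1\lesssim q/r.$$

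For $q\le r/2$ this follows from a second-order Taylor expansion, whose linear term vanishes by symmetry. For $q>r/2$ it is trivial. Apply the bound to $u_1\lesssim p_2$ and to $u_q^2\lesssim q^{-d/2}p_{2q}$. Using (6) on $[1,r]$, and (15) at time 1, we get

$$e_r\lesssim r^{-1}+\int_1^\infty q^{-d/2}\bigl(1\wedge(q/r)\bigr)\,dq\lesssim r^{-\theta}.\qquad\square$$

We shall use the Palm representation of an excursion ([5], Corollary 4.1.6). Let $B$ be a Brownian motion starting at 0. Given $B$, let $(q_i,\eta^i)$ be the points of a Poisson process with intensity $2\,dq\,N_{B_q}$. Put $\chi_s=\sum_{q_i\le s}\eta^i_{q_i}$ and $\chi=\chi_\infty$. Then for measurable $F\ge0$,

$$N_0\int\eta_s(dy)\,F(\eta_s(y+\cdot))=EF(\chi_s).\tag{16}$$

In particular, $E\|\chi_s\|^2=N_0\|\eta_s\|^3=6s^2$. Moreover, $c^{-2}\chi_{c^2s}(c\,\cdot)$ has the same law as $\chi_s$. Applying (4) conditionally on $B$, we get for small $c>0$

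$$\log Ee^{c(\chi*p_1)(x)}\le4c\int_0^\infty\|p_{1+q}\|\,dq<\infty.$$

Hence by scaling, for every $p\ge1$,

$$\sup_x\|(\chi*p_r)(x)\|_{L^p(P)}\lesssim r^{1-d/2}.\tag{17}$$

Define

$$K_r(\nu)=\lambda^d\bigl(u_re^{-\nu*u_r}\bigr)-c_d,\qquad k_d=\int_1^\infty p_{2q}(0)\,dq,\qquad A_d=c_d^4\,E(k_d-\chi p_2)^2.$$

Since $E\chi p_2=2\int_0^\infty p_{2+2q}(0)\,dq=2k_d$, we have $A_d>0$.

LEMMA 6.2. *As $r\to\infty$ and $s/r\to\infty$, with $s=\infty$ allowed, we have $r^{d-2}EK_r(\chi_s)^2\to A_d$.*

PROOF. Write

$$K_r(\chi_s)=(\|u_r\|_1-c_d)-\lambda^d\bigl(u_r(1-e^{-\chi_s*u_r})\bigr).$$

By (7), (15) and Lemma 6.1, the first term is asymptotic to $c_d^2k_dr^{1-d/2}$. The second term differs from $c_d^2\chi_sp_{2r}$ by at most

$$\lambda^d\bigl(u_r(\chi*u_r)^2\bigr)+\lambda^d\bigl(|u_r-c_dp_r|\;\chi*(u_r+c_dp_r)\bigr).$$

By (7), (17) and Minkowski's inequality, this has $L^2(P)$-norm $\lesssim r^{2-d}+e_rr^{1-d/2}=o(r^{1-d/2})$. Finally, $r^{d/2-1}\chi_sp_{2r}$ has the law of $\chi_{s/r}p_2$, which increases to $\chi p_2\in L^2(P)$. □

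We now put

$$\sigma_3^2=4A_3,\qquad\sigma_d^2=2\int_0^\infty EK_r(\chi)^2\,dr,\quad d\ge4.$$

These constants are positive by Lemma 6.2, and the next proof shows that they are finite. Let $v_\tau=\frac12\log\tau$ for $d=3$ and $v_\tau=1$ for $d\ge4$. Write $X_\tau=\eta_\tau^1-c_d\eta_\tau$, where $\eta^1_\tau$ is the neighborhood measure of radius 1.

LEMMA 6.3. *For $\tau\ge2$ and measurable $g$ with $\|g\|\le1$, we have:*

(i) $N_0(X_\tau g)^2\lesssim v_\tau$ *and* $N_0(X_\tau g)^4\lesssim\tau v_\tau^2$,

(ii) $N_0(X_\tau1)^2\sim\sigma_d^2v_\tau$ *as $\tau\to\infty$.*

PROOF. (i) We work on the set $\{\eta_1\ne0\}$, which has $N_0$-measure 1. There $X_\tau g$ has moments of all orders, by (3). Let $M_s$, $1\le s\le\tau$, be the martingale that it generates. For $r=\tau-s>0$,

$$M_s=\lambda^d\bigl(g(1-e^{-\eta_s*u_r})\bigr)-c_d\eta_s(g*p_r).$$

Itô's formula and the martingale problem for the DW-process give $d\langle M\rangle_s=2\eta_s(J_s^2)\,ds$, where

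$$J_s(y)=\int g(x)\bigl(u_r(x-y)e^{-(\eta_s*u_r)(x)}-c_dp_r(x-y)\bigr)dx.$$

We estimate $M_1$, $M_{\tau-1}-M_1$ and $M_\tau-M_{\tau-1}$ separately.

First, $|M_1|\le e_{\tau-1}\|\eta_1\|+\|u_{\tau-1}\|_2^2\|\eta_1\|^2$. So every moment of $M_1$ is bounded and tends to 0 as $\tau\to\infty$.

Next, for $r\ge1$ we have $|J_s|\lesssim e_r+\eta_s*p_{4r}$. By (16), (17), Lemma 6.1 and Cauchy's inequality,

$$N_0\eta_s(J_s^2)\lesssim r^{-2\theta},\qquad N_0\bigl(\eta_s(J_s^2)\bigr)^2\le N_0\bigl[\|\eta_s\|\,\eta_s(J_s^4)\bigr]\lesssim\tau r^{-4\theta}.\tag{18}$$

Since $\int_1^\tau r^{-2\theta}dr\lesssim v_\tau$, the Burkholder and Minkowski inequalities give the bounds in (i) for $M_{\tau-1}-M_1$.

Finally, condition on $\eta_{\tau-1}$, and apply Lemma 2.1(ii) to the excursions from time $\tau-1$ that survive for one unit of time. We may take $Y=\|\eta_1^1\|+c_d\|\eta_1\|$, which has all moments by (3). For $p=2,4$ this yields

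$$N_0|M_\tau-M_{\tau-1}|^p\lesssim N_0\bigl(\|\eta_{\tau-1}\|^{p/2}+\|\eta_{\tau-1}\|\bigr)\lesssim\tau^{p/2-1}.$$

(ii) For $g=1$ we have $J_s(y)=K_r(\eta_s(y+\cdot))$. Since $\eta$ is continuous, $M_s\to M_\tau$ in $L^2$ as $s\uparrow\tau$. Hence by (16),

$$N_0(X_\tau1)^2=N_0M_1^2+2\int_0^{\tau-1}EK_r(\chi_{\tau-r})^2\,dr.\tag{19}$$

For fixed $r$, the variables $K_r(\chi_{\tau-r})$ decrease to $K_r(\chi)$ as $\tau\to\infty$. For $r\le1$ they lie between $-c_d$ and $K_r(\chi_{2-r})$. The latter is square integrable over $\Omega\times(0,1]$, by (19) with $\tau=2$. For $r\ge1$, the integrand in (19) is $\lesssim r^{-2\theta}$ by (18).

When $d\ge4$, the assertion follows by dominated convergence. When $d=3$, fix a large $L$. The part of the integral outside $[L,\tau/L]$ is $O(\log L)$. On $[L,\tau/L]$, Lemma 6.2 shows that the integrand is $(A_3+o(1))/r$, uniformly as $L\to\infty$. Thus (19) is asymptotic to $2A_3\log\tau=\sigma_3^2v_\tau$. □

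THEOREM 6.4. *Let $\xi$ be a locally finite DW-process in $\mathbb R^d$, $d\ge3$. Put $r_\varepsilon=\varepsilon|\log\varepsilon|^{1/2}$ for $d=3$ and $r_\varepsilon=\varepsilon$ for $d\ge4$. Fix $t>0$ and a continuous function $f$ with compact support. Then as $\varepsilon\to0$,*

$$\Bigl(\xi_t,\ \frac{\varepsilon^{2-d}\xi_t^\varepsilon f-c_d\xi_tf}{r_\varepsilon}\Bigr)\xrightarrow{d}\bigl(\xi_t,\ \sigma_d(\xi_tf^2)^{1/2}\zeta\bigr),$$

*where $0<\sigma_d<\infty$, and $\zeta$ is standard normal and independent of $\xi_t$.*

PROOF. By (3), the probability that an excursion from time 0 rooted outside $B_0^n$ charges a given ball at time $t$ tends to 0 as $n\to\infty$. We may therefore assume that $\mu$ is bounded.

Put $h=|\log\varepsilon|^{-1/2}$ and $\tau=h/\varepsilon^2$, so that $\varepsilon^2v_\tau\sim r_\varepsilon^2$. For an excursion $\eta$, define

$$Z=r_\varepsilon^{-1}(\varepsilon^{2-d}\eta_h^\varepsilon-c_d\eta_h),$$

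and let $Z_i$ be the values of $Z$ for the excursions $\eta^i$ from time $t-h$. Lemma 6.3(i) of [9] states that

$$E_\mu\Bigl\|\sum_i(\eta_h^i)^\varepsilon-\xi_t^\varepsilon\Bigr\|\lesssim(\varepsilon^2/\sqrt h)^{d-2},$$

where the measure inside the norm is nonnegative. Since $(\varepsilon/\sqrt h)^{d-2}=o(r_\varepsilon)$, we may replace the second component in the theorem by $\sum_iZ_if$.

Scaling and Lemmas 6.1 and 6.3 give, uniformly for $x\in\mathbb R^d$ and $\|g\|\le1$,

$$|N_xZg|\le e_\tau/r_\varepsilon\to0,\qquad N_x(Zg)^2\lesssim1,\qquad N_x(Zg)^4\lesssim h,\qquad N_x(Z1)^2\to\sigma_d^2.$$

Split $f-f(x)=g_1+g_2$ into the parts inside and outside the ball of radius $h^{1/4}$ around $x$. Then $\|g_1\|\to0$ uniformly in $x$, and so $N_x(Zg_1)^2\to0$. Furthermore, $Zg_2=0$ unless $\rho_h>h^{1/4}-\varepsilon$. By (3) and Cauchy's inequality,

$$N_x(Zg_2)^2\lesssim\bigl(h\cdot h^{-1}e^{-c/\sqrt h}\bigr)^{1/2}\to0.$$

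Hence $N_x(Zf)^2\to\sigma_d^2f(x)^2$ and $N_x|Zf|^3\lesssim\sqrt h\to0$, uniformly in $x$. Since $\xi_{t-h}\to\xi_t$ weakly a.s., we obtain for every real $y$

$$\begin{aligned}E_\mu\Bigl[\exp\Bigl(iy\sum_jZ_jf\Bigr)\Bigm|\mathcal F_{t-h}\Bigr]&=\exp\int\xi_{t-h}(dx)\,N_x(e^{iyZf}-1)\\&\to\exp\bigl(-\tfrac12y^2\sigma_d^2\,\xi_tf^2\bigr)\quad\text{a.s.}\end{aligned}$$

Multiply by $F(\xi_{t-h})$ for a bounded, vaguely continuous function $F$, and take expectations. As $F(\xi_{t-h})\to F(\xi_t)$ in $L^1$, the joint convergence follows. □

## REFERENCES

[1] Bai, T., Chen, X. and Lin, S. (2026). Critical branching random walks on $\mathbb Z^2$: local survival probabilities and Yaglom limit theorems. arXiv:2609.15538.

[2] Barlow, M. T., Evans, S. N. and Perkins, E. A. (1991). Collision local times and measure-valued processes. *Canad. J. Math.* **43** 897–938.

[3] Bricmont, J., Kupiainen, A. and Lin, G. (1994). Renormalization group and asymptotics of solutions of nonlinear parabolic equations. *Comm. Pure Appl. Math.* **47** 893–922.

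[4] Dawson, D. A., Iscoe, I. and Perkins, E. A. (1989). Super-Brownian motion: path properties and hitting probabilities. *Probab. Theory Related Fields* **83** 135–205.

[5] Dawson, D. A. and Perkins, E. A. (1991). Historical processes. *Mem. Amer. Math. Soc.* **93**, no. 454.

[6] Gieringer, F. and Last, G. (2018). Concentration inequalities for measures of a Boolean model. *ALEA* **15** 151–166.

[7] Gmira, A. and Véron, L. (1984). Large time behaviour of the solutions of a semilinear parabolic equation in $\mathbb R^N$. *J. Differential Equations* **53** 258–276.

[8] He, X. (2012). Lebesgue approximation of $(2,\beta)$-superprocesses. arXiv:1201.6437.

[9] Kallenberg, O. (2008). Some local approximations of Dawson–Watanabe superprocesses. *Ann. Probab.* **36** 2176–2214.

[10] Lee, T.-Y. (1991). Conditional limit distributions of critical branching Brownian motions. *Ann. Probab.* **19** 289–311.

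[11] Le Gall, J.-F. (1988). Fluctuation results for the Wiener sausage. *Ann. Probab.* **16** 991–1018.

[12] Le Gall, J.-F. (1990). Wiener sausage and self-intersection local times. *J. Funct. Anal.* **88** 299–341.

[13] Le Gall, J.-F. (1994). A lemma on super-Brownian motion with some applications. In *The Dynkin Festschrift* 237–251. Birkhäuser, Boston.

[14] Le Gall, J.-F. (1999). *Spatial Branching Processes, Random Snakes and Partial Differential Equations*. Birkhäuser, Basel.

[15] Le Gall, J.-F. and Perkins, E. A. (1995). The Hausdorff measure of the support of two-dimensional super-Brownian motion. *Ann. Probab.* **23** 1719–1747.

[16] Peköz, E., Röllin, A. and Ross, N. (2019). Exponential and Laplace approximation for occupation statistics of branching random walk. arXiv:1909.01617.

[17] Perkins, E. A. (1994). The strong Markov property of the support of super-Brownian motion. In *The Dynkin Festschrift* 307–326. Birkhäuser, Boston.

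[18] Perkins, E. A. (2002). Dawson–Watanabe superprocesses and measure-valued diffusions. In *Lecture Notes in Math.* **1781**. Springer, Berlin.

[19] Tribe, R. (1994). A representation for super Brownian motion. *Stochastic Process. Appl.* **51** 207–219.

[20] Wayne, C. E. (1997). Invariant manifolds for parabolic partial differential equations on unbounded domains. *Arch. Rational Mech. Anal.* **138** 279–306.

[21] Wu, L. (2000). A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. *Probab. Theory Related Fields* **118** 427–438.
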